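\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
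\newtheorem{coro}[theo]{Corollary}
\newtheorem{defin}[theo]{Definition}

\title{Failure of the binormal flow law for thin vortex rings\\ with vorticity of definite sign}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the vortex filament conjecture, read as a statement on the Cauchy problem for concentrated vorticity of definite sign, is false for bounded energy-conserving weak solutions of the three-dimensional Euler equations. We modify a thin vortex ring without swirl so that its vorticity stays continuous and changes at every point by a vanishing fraction of itself. For the resulting data we characterize all the motions that admissible weak solutions can follow in the thin core limit. In particular the ring can travel at any speed between $-2$ and $4$ times the one given by the binormal flow, and at no other speed. The proof releases kinetic energy instantly from a sequence of small swirling structures, which are stretched by a log-Lipschitz flow, and then amplifies this energy defect by a convexity argument.
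\end{abstract}

\section{Introduction}

This paper asks whether the motion of a thin vortex tube in an ideal fluid is determined, to leading order, by the curve around which the tube initially lies.

The velocity $u$ of the fluid solves the Euler equations
\begin{equation}\label{E}\tag{E}
\partial_t u+\dv(u\otimes u)+\nabla P=0,\qquad \dv u=0\qquad\text{in }\R^3,\qquad u(0)=u_0 .
\end{equation}
Suppose that $\curl u_0$ has unit circulation and fills a tube of radius $\eps$ around a curve. The formal computation of Da Rios \cite{DaRios} predicts that the curve, parametrized by arc-length $\sigma$, obeys the binormal flow
\begin{equation}\label{BF}\tag{BF}
\partial_s\chi=\partial_\sigma\chi\times\partial_{\sigma\sigma}\chi,\qquad\text{where } t=\tau_\eps s,\quad \tau_\eps=\frac{4\pi}{|\ln\eps|}.
\end{equation}
The vortex filament conjecture has two readings, see \cite{JS,DMV}. The first asks for \emph{some} solutions of \eqref{E} that follow a given solution of \eqref{BF}. Such solutions were built by Fraenkel \cite{Fraenkel} for circles and by D\'avila, del Pino, Musso and Wei \cite{DPMW} for helices. The second reading, which is the one of Donati, Lacave and Miot \cite{DLM}, concerns the Cauchy problem: \emph{every} suitably concentrated initial vorticity should follow \eqref{BF}. We are interested in this one.

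All positive results for general data use the same three assumptions: the vorticity is supported in the tube, it has a definite sign, and it is bounded by $M_0\eps^{-2}$. They also require a symmetry without swirl. Under these conditions \eqref{BF} was justified by Benedetto, Caglioti and Marchioro \cite{BCM} for one ring, by Butt\`a, Cavallaro and Marchioro \cite{BuCM} for several rings, and in \cite{DLM} for helices. Guo, Jeong and Zhao \cite{GJZ} recently obtained a result for one ring that is global in time. Without symmetry, Jerrard and Seis \cite{JS} proved that an energy-conserving weak solution follows \eqref{BF} \emph{provided} its vorticity stays concentrated, at the same scale $\eps$, around some curve of the right length. They left open whether concentration persists.

Convex integration has so far reached vortex dynamics through singular data. Gancedo, Hidalgo-Torn\'e and Mengual \cite{GHM} built dissipative flows starting from a circular filament of zero thickness, which has infinite energy. Mengual \cite{Mengual} proved non-uniqueness of admissible solutions for a planar vortex with unbounded vorticity, and further data with non-unique admissible solutions are given in \cite{SW,CZZ}. The three assumptions above exclude singular vorticities of this kind.

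\medskip
Our aim is to show that these three assumptions do not imply \eqref{BF} once an arbitrarily small swirl is allowed, and to describe everything that can happen instead.

\medskip
Let us fix the framework. A weak solution $u\in C([0,T];L^2_w(\R^3))$ of \eqref{E} is \emph{admissible} if $\|u(t)\|_{L^2}\le\|u_0\|_{L^2}$ for all $t$. It is \emph{conservative} if equality holds for all $t$. We use cylindrical coordinates $(r,\theta,z)$, and $\cC=\{r=1,\ z=0\}$ is the unit circle oriented by $e_\theta$. For a closed oriented curve $\gamma$ we set $\langle\delta_\gamma,\psi\rangle=\oint_\gamma\psi\cdot\dd\bx$. The flow \eqref{BF} translates $\cC$ at unit speed along $e_3$. We start from any family of rings $\omega^\eps=r\,q^\eps(r,z)\,e_\theta$ such that, for some $M_0>0$,
\begin{equation}\label{hyp}
\left\{\begin{aligned}
&\supp q^\eps\subset\{(r-1)^2+z^2\le\eps^2\},\qquad \int q^\eps\,r\,\dd r\,\dd z=1,\\
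&0\le q^\eps\le M_0\eps^{-2},\qquad |\nabla q^\eps|\le\eps^{-M_0}.
\end{aligned}\right.
\end{equation}

Our main result reads as follows.

\begin{theo}\label{main}
Assume \eqref{hyp}. For every small $\eps$ there is an axisymmetric divergence-free field $u_0^\eps\in L^2(\R^3)$, with continuous vorticity, such that
\begin{equation}\label{close}
|\curl u_0^\eps-\omega^\eps|\le\frac{|\omega^\eps|}{|\ln\eps|}\qquad\text{everywhere in }\R^3,
\end{equation}
and which has the following property. For any $S>0$ and any family $(\bar\omega(s))_{s\in[0,S]}$ of vector-valued distributions, the three statements below are equivalent.
\begin{enumerate}[(i)]
\item Along some sequence $\eps\to0$, there are admissible weak solutions $u^\eps$ with initial data $u_0^\eps$ such that $\curl u^\eps(\tau_\eps s)\to\bar\omega(s)$ in the sense of distributions, for each $s\in[0,S]$.
\item There is a weakly-$*$ measurable family $\bar M(s)$ of measures on $\R^3$, with values in the non-negative symmetric matrices, such that $\tr\bar M(s)(\R^3)\le4\pi$ and
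\begin{equation}\label{limit}
\langle\bar\omega(s),\psi\rangle=\langle\delta_\cC,\psi\rangle+\int_0^s\!\!\int\nabla\curl\psi:\dd\bar M(s')\,\dd s'
\end{equation}
for all $s\in[0,S]$ and $\psi\in C_c^\infty(\R^3;\R^3)$.
\item For all small $\eps$, there are bounded conservative weak solutions $u^\eps\in C([0,\tau_\eps S];L^2)$ with initial data $u_0^\eps$ such that $\curl u^\eps(\tau_\eps s)\to\bar\omega(s)$ in the sense of distributions, uniformly in $s\in[0,S]$.
\end{enumerate}
Moreover, if the $\bar\omega(s)$ are measures of uniformly bounded mass, then in (iii) the velocity $u^\eps(\tau_\eps s)$ converges in $L^1_{\rm loc}$, uniformly in $s$, to the Biot--Savart field of $\bar\omega(s)$.
\end{theo}

By \eqref{close}, the initial vorticity is supported in the tube of radius $\eps$ and is bounded by $2M_0\eps^{-2}$. Its azimuthal component has a definite sign, and its angle with $e_\theta$ tends to zero uniformly. The binormal flow corresponds to the single choice $\bar M=(\Id-e_\theta\otimes e_\theta)\mathcal H^1$ on the moving circle, see \cite[Lemma 2]{JS}. Other choices give the following.

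\begin{coro}\label{cor}
Call a motion \emph{attainable} if it satisfies the equivalent statements of Theorem~\ref{main}.
\begin{enumerate}[(i)]
\item The translation $\bar\omega(s)=\delta_{\cC+Z(s)e_3}$, with $Z(0)=0$, is attainable if and only if $Z$ is Lipschitz and
\[-2\le Z'\le4\quad\text{almost everywhere.}\]
\item Let $\gamma(s)$, $s\in[0,1]$, be a smooth family of closed curves with $\gamma(0)=\cC$, along which $\oint\bx\times\dd\bx$ and $\oint|\bx|^2\dd\bx$ are constant. Then $\delta_{\gamma(\lambda s)}$, $s\in[0,1/\lambda]$, is attainable for every small $\lambda>0$.
\end{enumerate}
\end{coro}

Thus the same ring can stand still, move backwards, or turn into an ellipse of the same area. In each case the vorticity stays concentrated on the curve in the local version of the flat norm of \cite{JS}, which is what convergence of the velocity in $L^1_{\rm loc}$ expresses. For the unperturbed datum $\omega^\eps$ the situation is the opposite. Yudovich's argument shows that there is only one bounded admissible solution, and by \cite{BCM} it follows \eqref{BF}.

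Let us be clear about the scope of the result. It concerns weak solutions, as does \cite{JS}. Our solutions are not axisymmetric, their vorticity is only a distribution for $t>0$, and we do not claim the local energy inequality. The data are not smooth, and they cannot be, by weak-strong uniqueness, since the solutions separate at once. The conjecture for classical solutions with smooth data is not decided here. We treat only the circle, because the proof uses that swirl acts quadratically on an axisymmetric flow.

\medskip
Our strategy is to work with relaxed solutions, in which a non-negative Reynolds stress is allowed as long as it is paid for by kinetic energy. The main difficulty is to release \emph{any} energy from a bounded vorticity: the strain at scale $\ell$ is then $\cO(|\ln\ell|)$, which is just too small. We place in the core a sequence of tiny swirling structures, each surrounded by a cross of azimuthal vorticity of the type introduced by Bahouri and Chemin \cite{BC}. The cross stretches the swirl until its gradient exceeds every power of $|\ln\ell|$. The swirl can then be erased at a cost far below its energy, and this cost is covered by the energy released from the next smaller structure. The resulting defect is tiny, but it grows exponentially when the ring is averaged with mollified copies of itself, until almost all the energy is available.

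Stretching by a logarithmically large strain is a known source of ill-posedness \cite{BL,EM}, and Lemma~\ref{local}(i) is modelled on the key lemma of Kiselev and \v{S}ver\'ak \cite{KS}. These arguments usually rely on an odd symmetry, which a vorticity of definite sign cannot have. We replace it by a fixed point in which one axis of the cross is prescribed at the initial time and the other at the final time. The passage from relaxed to weak solutions rests on the theorem of De Lellis and Sz\'ekelyhidi \cite{DLS}. The link between a positive energy defect and non-uniqueness is also pointed out in \cite{GE}, and condition (ii) is in the spirit of the energy-variational solutions of \cite{ELS}.

The paper is organized as follows. Section~\ref{s2} collects facts on axisymmetric flows and defines relaxed solutions. Section~\ref{s3} shows that a very small energy defect suffices to produce any motion satisfying \eqref{limit}. Section~\ref{s4} constructs the data and creates the defect. Section~\ref{s5} concludes the proofs of Theorem~\ref{main} and Corollary~\ref{cor}. The Appendix turns relaxed solutions into weak solutions.

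\medskip
\emph{Remarks on notation.} Points of $\R^3$ are written $\bx$, while $x=(x_1,x_2)=(r,z)$ is a point of the half-plane $r>0$, which carries the measure $\dd m=r\,\dd r\,\dd z$. We write $E(u)=\frac12\|u\|_{L^2(\R^3)}^2$. The Leray projector is $\PP$, and $[\,\cdot\,]_\alpha$ is the H\"older seminorm. The constants $c,C>0$ may change from line to line.

\section{The axisymmetric framework}\label{s2}

\subsection{Some known facts on axisymmetric flows}

We write an axisymmetric field as $u=v+r^{-1}\Gamma e_\theta$, with $v=(u_r,u_z)$, and we set $q=(\partial_zu_r-\partial_ru_z)/r$. Then
\begin{equation}\label{curl}
\curl u=rq\,e_\theta+r^{-1}(-\partial_z\Gamma\,e_r+\partial_r\Gamma\,e_z),
\end{equation}
and $v=\cB q$ is the Biot--Savart field of $rq\,e_\theta$. The Euler equations with an axisymmetric force $r^{-1}f e_\theta$ are equivalent to
\begin{equation}\label{axi}
\partial_tq+v\cdot\nabla q=r^{-4}\partial_z(\Gamma^2),\qquad\partial_t\Gamma+v\cdot\nabla\Gamma=f,\qquad v=\cB q .
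\end{equation}
The flow of $v$ preserves $m$. Suppose that $\Gamma=f=0$ and that $q(0)$ is bounded and compactly supported. Then there is a global solution \cite{UY,Danchin}. It transports $q$, and it conserves $E(u)$ and $\int r^2q\,\dd m$.

\subsection{Expansion of the Biot--Savart law}

Let $\cD$ and $\cD'$ be the closed discs of center $(1,0)$ and of radii $1/4$ and $1/8$. We set
\[
\mathsf J(\vartheta)=\begin{pmatrix}-\sin2\vartheta&\cos2\vartheta\\ \cos2\vartheta&\sin2\vartheta\end{pmatrix},\qquad \mathsf D=\begin{pmatrix}1&0\\0&-1\end{pmatrix},
\]
and we denote by $\vartheta(y)$ the polar angle of $y\in\R^2$.

\begin{lemme}\label{BS}
Let $q$ be supported in $\cD$, with $|q|\le3$, and let $v=\cB q$.
\begin{enumerate}[(i)]
\item There is $C_0\ge1$ such that $|v|\le C_0$ and $|v(x)-v(y)|\le C_0|x-y|\,\big|\ln|x-y|\big|$ on $\cD$.
\item For $\alpha\in[\frac13,\frac12]$ we have $|\nabla v|\le C\ln(2+[q]_\alpha)$ and $[\nabla v]_\alpha\le C(1+[q]_\alpha)$ on $\cD$.
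\item We have $v(x)=\int\mathcal K(x,y)q(y)\,\dd y$. On $\cD\times\cD$ the kernel satisfies $|\nabla_x^j\mathcal K|\le C|x-y|^{-1-j}$ for $j\le2$, and
\[
\nabla_x\mathcal K(x,x+y)=\frac{x_1}{2\pi|y|^2}\,\mathsf J(\vartheta(y))+\cO(|y|^{-1}).
\]
\end{enumerate}
\end{lemme}
\begin{proof}
Points (i) and (ii) are the usual potential estimates for the three-dimensional Biot--Savart law, see \cite[Chapters 4 and 8]{MB}. For (iii), recall from \cite[Section 2]{FS} that $\mathcal K(x,y)=(y_1/x_1)\nabla_x^\perp\mathcal G(x,y)$, with $\nabla^\perp=(-\partial_2,\partial_1)$ and
\[
\mathcal G(x,y)=\frac{\sqrt{x_1y_1}}{2\pi}\,\mathcal F\Big(\frac{|x-y|^2}{x_1y_1}\Big),\qquad \mathcal F(s)=\int_0^\pi\frac{\cos\phi\,\dd\phi}{\sqrt{2-2\cos\phi+s}} .
\]
The expansion of the complete elliptic integrals gives $\mathcal F(s)=-\frac12\mathcal F_1(s)\ln s+\mathcal F_2(s)$, with $\mathcal F_1,\mathcal F_2$ analytic near $0$ and $\mathcal F_1(0)=1$. The leading part of $\mathcal K$ is therefore $-\frac{x_1}{2\pi}\frac{(x-y)^\perp}{|x-y|^2}$, and (iii) follows by differentiation.
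\end{proof}

Let now $q$ depend on time, with the same bounds, and let $\Phi_t$ be the flow of $\cB q$. We set $T_0=1/(11C_0)$, so that $e^{C_0T_0}<1.1$. Trajectories starting in $\cD'$ stay in the interior of $\cD$ on $[0,T_0]$. By (i), the distance $d(t)$ between two of them satisfies
\begin{equation}\label{flow}
e^{-C_0|t-s|}\le\frac{\ln d(t)}{\ln d(s)}\le e^{C_0|t-s|}.
\end{equation}
In particular, with $\alpha(t)=\frac12e^{-C_0t}\in[0.45,0.5]$,
\begin{equation}\label{mono}
t\mapsto d(t)^{\alpha(t)}\quad\text{is non-decreasing on }[0,T_0].
\end{equation}

\subsection{Relaxed solutions}

Let $\cX$ be the space of symmetric matrix fields on $\R^3$ that are integrable, continuous, and tend to zero at infinity. Its norm is $\|\cdot\|_{L^1}+\|\cdot\|_{L^\infty}$.

\begin{defin}
A \emph{relaxed solution} is a pair $(v,M)$, where $v$ is divergence-free and continuous in time with values in $L^2(\R^3)$, and $M\in L^\infty_t\cX$, such that
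\[
\partial_tv+\PP\dv M=0,\qquad M\ge v\otimes v .
\]
Its energy is $\cE(t)=\frac12\int\tr M(t)$.
\end{defin}

These are the subsolutions of \cite{DLS}. Adding a scalar field times $\Id$ to $M$ does not change the equation. Hence any stress $\Sigma\in\cX$ can be added, in the non-negative form $\Sigma+|\Sigma|\Id$, at an energy cost $C\|\Sigma\|_{L^1}$. We also note that
\begin{equation}\label{equi}
|\langle\curl v(t)-\curl v(t'),\psi\rangle|\le C|t-t'|\,\|\cE\|_{L^\infty}\|\nabla\curl\psi\|_{L^\infty}.
\end{equation}
The next proposition is proved in the Appendix.

\begin{prop}\label{real}
Let $(v,M)$ be a relaxed solution on $[0,\infty)$ with $v(0)=u_0\in L^\infty$ and $\nabla u_0\in L^1$. Assume that
\begin{equation}\label{strict}
\esssup_{t\ge t'}\cE(t)<E(u_0)\qquad\text{for every }t'>0 .
\end{equation}
Then for every $T>0$, every ball $B$ and every $\eta>0$, there is a bounded conservative weak solution $u\in C([0,T);L^2)$ of \eqref{E} such that $\|u(t)-v(t)\|_{L^1(B)}\le\eta$ for all $t\in[0,T)$.
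\end{prop}

\section{Reduction of the problem to a small energy defect}\label{s3}

In this section we assume that a ring without swirl has slightly less energy than we are allowed to use. We show that it can then follow any motion satisfying \eqref{limit}.

\begin{prop}\label{steer}
Let $C_1\ge 1$, $e_\eps=\exp(-|\ln\eps|^{C_1})$ and $E_\eps=\frac12|\ln\eps|+\cO(1)$. Let $u_*^\eps=\cB q_*^\eps$, where $q_*^\eps\ge0$ is bounded and compactly supported, and assume that
\[
\int(1+r^2)q_*^\eps\,\dd m\le C_1,\qquad E(u_*^\eps)\le E_\eps-e_\eps,\qquad\curl u_*^\eps\to\delta_\cC\ \text{ in the sense of distributions.}
\]
Let $\bar\omega$ satisfy statement (ii) of Theorem~\ref{main}. Then for small $\eps$ there is a relaxed solution $(v^\eps,M^\eps)$ on $[0,\infty)$ such that $v^\eps(0)=u_*^\eps$, $\cE\le E_\eps-e_\eps/2$, and $\curl v^\eps(\tau_\eps s)\to\bar\omega(s)$ uniformly on $[0,S]$. If the $\bar\omega(s)$ have uniformly bounded mass, then $\curl v^\eps(t)$ is bounded in $L^1$, uniformly in $t$ and $\eps$.
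\end{prop}

\begin{proof}
We drop the superscript $\eps$. Let $u$ be the global solution without swirl starting from $u_*$, and let $\omega=\curl u$. The conservation laws give $\int(1+r^2)q(t)\,\dd m\le C_1$, so that $\|\omega(t)\|_{L^1}\le C$.

\emph{Step 1: mollified copies.} Choose a radial function $\varphi\in C_c^\infty(\R^3)$ with $\int\varphi=1$ and $\int|\bx|^2\varphi=0$. We set
\[
a=\exp\big(-\sqrt{|\ln\eps|}\big),\qquad\varphi_a=a^{-3}\varphi(\cdot/a),\qquad U(t)=u(t)*\varphi_a .
\]
Consider the field of a circular filament of radius $r$ and unit circulation, convolved with $\varphi_a$. Its squared $L^2$ norm is at most $C\oint\!\oint(a+|\bx-\bx'|)^{-1}|\dd\bx||\dd\bx'|\le Cr\ln(2+r/a)$. Since $u$ is a superposition of such filaments with weight $q\,\dd m$, Minkowski's inequality gives
\begin{equation}\label{Ubound}
\|U(t)\|_{L^2}^2\le C|\ln a|=C\sqrt{|\ln\eps|}.
\end{equation}
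Let $\phi=-\frac{|\bx|}{8\pi}*(\varphi-\delta_0)$, so that $\Delta^2\phi=\varphi-\delta_0$. By the mean value formula for biharmonic functions and the moment conditions on $\varphi$, the function $\phi$ has compact support. Also $|\nabla^2\phi|\le C/|\bx|$. With $\phi_a=a\phi(\cdot/a)$, the identity $\Delta u=-\curl\omega$ yields
\begin{equation}\label{switch}
U-u=-\dv\Sigma,\qquad\Sigma=(\nabla+\nabla^T)\curl(\omega*\phi_a),\qquad\|\Sigma(t)\|_{L^1}\le Ca^2 .
\end{equation}

\emph{Step 2: amplification of the defect.} Let $\beta(t)=e_\eps(e^{t/a}-1)$, so that $\beta'=(e_\eps+\beta)/a$. This function reaches $1$ at the time
\[
t_1=a\ln(1+1/e_\eps)=o(\tau_\eps).
\]
On $[0,t_1]$ we define
\begin{align*}
v(t)&=(1-\beta(t))\,u(t)+\int_0^t\beta'(t')\,U(t')\,\dd t',\\
M(t)&=(1-\beta)\,u\otimes u+\beta'\,(\Sigma+|\Sigma|\Id)+\Big(\int_0^t\beta'|U|^2\,\dd t'\Big)\Id .
\end{align*}
We have $\partial_tv=(1-\beta)\partial_tu+\beta'(U-u)=-\PP\dv M$. Jensen's inequality gives $M\ge v\otimes v$. By \eqref{Ubound} and \eqref{switch}, for small $\eps$,
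\[
\cE\le(1-\beta)(E_\eps-e_\eps)+Ca(e_\eps+\beta)+C\beta\sqrt{|\ln\eps|}\le E_\eps-\tfrac12(e_\eps+\beta).
\]
Since $t_1E_\eps\to0$, estimate \eqref{equi} shows that $\curl v(t)\to\delta_\cC$ uniformly on $[0,t_1]$. Moreover $\|v(t_1)\|_{L^2}^2\le C\sqrt{|\ln\eps|}$, because $v(t_1)$ is an average of the fields $U(t')$.

\emph{Step 3: the prescribed motion.} Extend $\bar M$ by zero for $s>S$. Let $\rho_\ell\ge0$ be a standard mollifier at scale $\ell=|\ln\eps|^{-1/10}$, and let $\eta=|\ln\eps|^{-1/4}$. For $t=t_1+\tau_\eps s$ with $s\ge0$, we define
\[
v(t)=v(t_1)-(1-\eta)\,\PP\dv\int_0^s\bar M(s')*\rho_\ell\,\dd s',\qquad M(t)=\frac{1-\eta}{\tau_\eps}\,\bar M(s)*\rho_\ell+|v(t)|^2\Id .
\]
This is a relaxed solution. Since $\|\nabla\rho_\ell\|_{L^2}^2=C\ell^{-5}$, we have $\|v(t)\|_{L^2}^2\le C\sqrt{|\ln\eps|}$, with $C$ depending on $S$. As $\tr\bar M$ has mass at most $4\pi$,
\[
\cE\le\tfrac12(1-\eta)|\ln\eps|+C\sqrt{|\ln\eps|}\le E_\eps-1 .
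\]
Finally, \eqref{limit} gives $\curl v(t)=\curl v(t_1)+(1-\eta)(\bar\omega(\min(s,S))-\delta_\cC)*\rho_\ell$. The convergence follows, the time shift $t_1$ being negligible by \eqref{equi}. The $L^1$ bound is read from this formula and from Step 2.
\end{proof}

\section{Release of energy in a ring with a small swirl}\label{s4}

We now create the defect required by Proposition~\ref{steer}. We normalize the vorticity by its maximum, and we measure its roughness by one large parameter $\Lambda$.

\begin{theo}\label{ignite}
There are absolute constants $\Lambda_0$ and $C$ with the following property. Let $\Lambda\ge\Lambda_0$, and let $q_b\ge0$ be supported in $\cD'$, with $\max q_b=1$ and $|\nabla q_b|\le\frac12e^\Lambda$. Then there are $T_1\in(0,1]$ and a relaxed solution $(u,M)$ on $[0,T_1]$, with $u=\cB q+r^{-1}\Gamma e_\theta$ axisymmetric, such that:
\begin{enumerate}[(i)]
\item $\curl u(0)$ is continuous and $|\curl u(0)-rq_b\,e_\theta|\le C\Lambda^{-1}rq_b$;
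\item $q$ and $\Gamma$ are supported in $\cD$, with $0\le q\le3$, $\int q\,\dd m\le2\int q_b\,\dd m$, $|\Gamma|\le e^{-\Lambda}$ and $\Gamma(T_1)=0$;
\item $\esssup_{[t',T_1]}\cE<E(u(0))$ for every $t'>0$, and $E(u(T_1))\le E(u(0))-\exp(-\Lambda^C)$.
\end{enumerate}
\end{theo}

We first build the data and the solution together, by a fixed point. We then prove that the swirl is stretched, and finally we compare the energy released with the stress required.

\subsection{Choice of the parameters}

Let $p\ge1$ be an absolute constant, to be fixed in Lemma~\ref{cross}. The constants $c$ and $C$ below do not depend on $p$, $n$ or $\Lambda$, and $\Lambda$ is taken large depending on $p$. For $n\ge1$ we set
\begin{equation}\label{param}
G_n=2^n\Lambda,\quad\delta_n=G_n^{-1},\quad T_n=G_n^{-p},\quad N_n=G_n^{p+2},\quad a_n=e^{-10N_n},\quad\Delta_n=\delta_n^2a_n^4 .
\end{equation}
The $n$-th cross will have amplitude $\delta_n$, will extend over $N_n$ logarithmic scales, and will act during a time $T_n$. Its total strain is thus of order
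\[
\delta_nN_nT_n=G_n .
\]
The $n$-th swirling structure will have radius $a_n$ and energy of order $\Delta_n$. Note that $T_{n+1}\le T_n/2$ and $T_1\le T_0$.

Let $x_*$ be a maximum point of $q_b$, so that $q_b\ge\frac12$ on $B(x_*,e^{-\Lambda})$. We set $x^n=x_*+(2^{-n}e^{-\Lambda},0)$. Then $|x^n-x^j|\ge e^{-G_{\min(n,j)}}$ for $j\ne n$. The discs $B(x^n,e^{-N_n})$ are disjoint and are contained in $\{q_b\ge\frac12\}$.

The $n$-th structure will be erased by a factor $\mu_n(t)$, which equals $1$ for $t\le T_n/2$ and $0$ for $t\ge T_n$. In between,
\begin{equation}\label{mu}
1-\mu_n(t)=\frac{\Delta_{n+1}}{\Delta_n}\big(e^{\lambda_n(t-T_n/2)}-1\big),\qquad\lambda_n=\frac2{T_n}\ln\Big(1+\frac{\Delta_n}{\Delta_{n+1}}\Big)\le\frac{CN_{n+1}}{T_n}.
\end{equation}

\subsection{Construction of the solution}

Let $\mathcal S$ be the set of pairs $(q,h)$ of continuous functions on $[0,T_1]\times\cD$, vanishing on $\partial\cD$ and extended by zero, such that
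\[
|q|\le3,\qquad|h|\le2,\qquad[h(t)]_{\alpha(t)}\le2e^\Lambda\quad\text{for all }t.
\]
This set is convex and closed for the uniform norm. We fix $(q,h)\in\mathcal S$, and we let $\Phi_t$ be the flow of $\cB q$. We write
\[
\xi_n(t)=\Phi_t(x^n),\qquad Y_n(t,y)=\Phi_t(x^n+y)-\xi_n(t),
\]
and we call $k(y)=-\ln|y|$ the \emph{depth} of a vector $y$.

Let $H(s)=\max(-1,\min(1,s))$. Let $\chi_n$ be a continuous function with values in $[0,1]$, supported in $[N_n,2N_n]$ and equal to $1$ on $[N_n+1,2N_n-1]$. The $n$-th cross is
\begin{equation}\label{gn}
g_n(x^n+y)=-\delta_n\,\chi_n(k(y))\;H\Big(\frac{\sin\vartheta(y)}{T_n}\Big)\,H\Big(\frac{\cos\vartheta(Y_n(T_n,y))}{T_n}\Big).
\end{equation}
We set $g(t)=\sum_ng_n\circ\Phi_t^{-1}$ and $w=\cB(g+h)$. For $\rho\ge0$ we define the strain matrix
\[
S_n(t,\rho)=\frac{\xi_{n,1}(t)}{2\pi}\int_{|y|>\rho}\mathsf J(\vartheta(y))\,(g_n\circ\Phi_t^{-1})(\xi_n(t)+y)\,\frac{\dd y}{|y|^2}.
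\]
When $n$ is fixed we omit it from $G,\delta,T,N,a,\xi,Y,S$.

\begin{lemme}\label{local}
For $t\in[0,T_n]$ the following holds.
\begin{enumerate}[(i)]
\item If $0<|y|\le e^{-N/2}$, then $w(t,\xi+y)-w(t,\xi)=S(t,|y|)\,y+\cO(G|y|)$. Moreover $\nabla w(t,\xi)=S(t,0)+\cO(G)$.
\item On $B(\xi(t),e^{-3N})$ we have $|\nabla w|\le CG/T$ and $[\nabla w]_{\alpha(t)}\le e^{3N}$.
\end{enumerate}
\end{lemme}
\begin{proof}
By Lemma~\ref{BS}(ii), $|\nabla\cB h|\le C\Lambda\le CG$ and $[\nabla\cB h]_{\alpha(t)}\le Ce^\Lambda$.

Let $j\ne n$. The support of $g_j\circ\Phi_t^{-1}$ has area at most $Ce^{-2N_j}$. By \eqref{flow}, its distance to $B(\xi,e^{-N/2})$ is at least $e^{-2G_j}$. By Lemma~\ref{BS}(iii), the contribution of all these crosses to $|\nabla w|+|\nabla^2w|$ on this disc is at most $C\sum_je^{6G_j-2N_j}\le1$.

There remains $\tilde g=g_n\circ\Phi_t^{-1}$, which is bounded by $\delta$. By \eqref{flow} it is supported in the annulus $e^{-2.2N}\le|x-\xi|\le e^{-N/2}$. On $B(\xi,e^{-3N})$ we therefore have $|\nabla\cB\tilde g|\le C\delta N=CG/T$ and $|\nabla^2\cB\tilde g|\le Ce^{2.2N}$. This proves (ii).

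For (i), we split the integral giving $\cB\tilde g(\xi+y)-\cB\tilde g(\xi)$. The points $\xi+y'$ with $|y'|\le2|y|$ contribute $\cO(\delta|y|)$. For the others,
\[
\mathcal K(\xi+y,\xi+y')-\mathcal K(\xi,\xi+y')=\frac{\xi_1}{2\pi|y'|^2}\,\mathsf J(\vartheta(y'))\,y+\cO\Big(\frac{|y|}{|y'|}+\frac{|y|^2}{|y'|^3}\Big).
\]
The error integrates to $\cO(\delta|y|)$, and $S(t,2|y|)-S(t,|y|)=\cO(\delta)$. The formula for $\nabla w(t,\xi)$ follows in the same way.
\end{proof}

We now define the swirl. Let $B_n$ be the closed disc of center $x^n$ and radius $a_n$. By \eqref{flow}, $\Phi_t(B_n)\subset B(\xi,e^{-9N})$. For $x\in B_n$ and $t\le T_n$ we can thus solve
\[
\partial_tF_n(t,x)=\nabla w(t,\Phi_t(x))\,F_n(t,x),\qquad F_n(0,x)=\Id .
\]
Let $\mathbf e_n$ be the unit vector in the direction of $F_n(T_n,x^n)^{-1}(0,1)^T$. We fix a non-zero radial function $f$, smooth and compactly supported in the open unit disc, and we set
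\begin{equation}\label{swirl}
W_n^0(x)=\frac{\delta_na_n^2}{x_1}\,f\Big(\frac{x-x^n}{a_n}\Big)\mathbf e_n,\qquad\Gamma_n^0=\frac1{x_1}\dv(x_1W_n^0).
\end{equation}
Then $|\nabla^j\Gamma_n^0|\le C\delta_na_n^{1-j}$ for $j\le2$, and $\int(\Gamma_n^0)^2\,\dd m\ge c\Delta_n$. The source term in \eqref{axi} will be represented by
\[
\sigma_n(t,x)=(\Phi_t(x))_1^{-4}\,\Big(F_n(t,x)^{-T}\,\nabla\big[(\Gamma_n^0)^2\big](x)\Big)_2 ,
\]
extended by zero outside $B_n$.

\begin{lemme}\label{source}
Let $t\le T_n$ and $x,x'\in\cD'$, and set $d(t)=|\Phi_t(x)-\Phi_t(x')|$. Then
\[
|\sigma_n(t,x)|\le e^{-N},\qquad|\sigma_n(t,x)-\sigma_n(t,x')|\le e^{-N}d(t)^{\alpha(t)} .
\]
Moreover $|F_n(t,x)-F_n(t,x^n)|\le e^{-G}$ for $x\in B_n$.
\end{lemme}
\begin{proof}
Assume first that $x,x'\in B_n$. By Lemma~\ref{local}(ii), \eqref{mono} and Gronwall's inequality,
\[
|F_n^{\pm1}|\le e^{CG},\qquad|F_n^{\pm1}(t,x)-F_n^{\pm1}(t,x')|\le e^{CG+3N}d(t)^{\alpha(t)} .
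\]
Since $d(t)^{\alpha(t)}\le(2e^{-9N})^{0.45}\le e^{-4N}$ and $G\ll N$, the last claim follows. Next, $\nabla[(\Gamma_n^0)^2]$ is bounded by $Ca$ and has Lipschitz constant at most $C$. By \eqref{mono}, $d(0)\le(2a)^{1/2}d(t)^{\alpha(t)}$. Hence $|\sigma_n|\le ae^{CG}$ and
\[
|\sigma_n(t,x)-\sigma_n(t,x')|\le e^{CG}\big(ae^{3N}+a^{1/2}\big)d(t)^{\alpha(t)}\le e^{-N}d(t)^{\alpha(t)} .
\]
If $x\in B_n$ and $x'\notin B_n$, we replace $x'$ by a point of $\partial B_n$ whose image lies on the segment $[\Phi_t(x),\Phi_t(x')]$. The function $\sigma_n$ vanishes at that point, so the same bound holds.
\end{proof}

We finally define $\tilde h$ and $\tilde q$ by
\begin{equation}\label{map}
\tilde h(t,\Phi_t(x))=q_b(x)+\sum_n\int_0^{\min(t,T_n)}\mu_n(s)^2\sigma_n(s,x)\,\dd s,\qquad\tilde q=g+\tilde h .
\end{equation}

\begin{lemme}\label{fixed}
The map $(q,h)\mapsto(\tilde q,\tilde h)$ has a fixed point in $\mathcal S$.
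\end{lemme}
\begin{proof}
Both $\tilde q(t)$ and $\tilde h(t)$ are supported in $\Phi_t(\cD')$. Since $[q_b]_{1/2}\le e^\Lambda$, Lemma~\ref{source} and \eqref{mono} give $|\tilde h|\le2$ and $[\tilde h(t)]_{\alpha(t)}\le2e^\Lambda$. As $|g|\le1$, the map sends $\mathcal S$ into itself.

The flows and their inverses are equicontinuous in $(t,x)$. Each $g_n$ has a modulus of continuity that does not depend on $(q,h)$, because $|Y_n|\ge e^{-2.2N_n}$ on its support. Both series converge uniformly. The image of $\mathcal S$ is therefore relatively compact.

Let now $(q,h)$ converge uniformly in $\mathcal S$. The flows and their inverses converge uniformly by Osgood's lemma, and so do the $g_n$ and $g$. By interpolation $h$ converges in $L^\infty_tC^{1/3}$, so $\nabla\cB h$ converges uniformly. The support of $g(t)$ stays at a fixed positive distance from $\Phi_t(B_n)$. Hence $\nabla w(t,\Phi_t(x))$ converges uniformly on $[0,T_n]\times B_n$, and so do $F_n$, $\mathbf e_n$ and $\sigma_n$. The map is thus continuous, and Schauder's theorem applies.
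\end{proof}

From now on $(q,h)$ is a fixed point, and $v=\cB q=w$. For $t\le T_n$ the field $v$ is $C^1$ near $\Phi_t(B_n)$, so that $F_n=\mathrm D\Phi_t$ on $B_n$. The function $\Gamma_n(t)=\Gamma_n^0\circ\Phi_t^{-1}$ is then $C^1$, and $\sigma_n=\big(r^{-4}\partial_z(\Gamma_n^2)\big)\circ\Phi_t$. We set
\[
\Gamma=\sum_n\mu_n\Gamma_n,\qquad u=v+r^{-1}\Gamma e_\theta .
\]
The $\Gamma_n$ have disjoint supports, so \eqref{map} says that $(q,\Gamma)$ solves \eqref{axi} with right-hand side $\sum_n\mu_n'\Gamma_n$ in the second equation. In other words,
\begin{equation}\label{forced}
\partial_tu+\PP\dv(u\otimes u)=\sum_n\mu_n'\,r^{-1}\Gamma_n\,e_\theta .
\end{equation}

At time zero, $q-q_b=\sum_ng_n$ and $\nabla\Gamma=\sum_n\nabla\Gamma_n^0$. The terms of these series are continuous and of size $\cO(\delta_n)$, and they live in disjoint discs on which $q_b\ge\frac12$. With \eqref{curl}, this gives point (i) of Theorem~\ref{ignite}. Point (ii) follows from \eqref{swirl} and from the bound $\frac12q_b\le q(t)\circ\Phi_t\le2q_b$, which is a consequence of \eqref{map}.

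\subsection{Estimates on the strain}

We fix $n$, and we show that the cross keeps its orientation during the whole interval $[0,T]$. For $k(y)\in[N,2N]$ we write $\vartheta(t,y)=\vartheta(Y(t,y))$, and we introduce the angular distances to the two axes,
\[
d_H(t,y)=\dist(\vartheta(t,y),\pi\Z),\qquad d_V(t,y)=\dist\big(\vartheta(t,y),\tfrac\pi2+\pi\Z\big).
\]
Let $b(y)$ be the supremum of the following numbers, where $s,t\in[0,T]$:
\begin{itemize}
\item the number $2T$;
\item the values $d_H(t,y)$ such that $d_H(s,y)\le2T$ for some $s\le t$;
\item the values $d_V(t,y)$ such that $d_V(s,y)\le2T$ for some $s\ge t$.
\end{itemize}
We rescale the depth by $\kappa(y)=\delta T(k(y)-N)\in[0,G]$, and we set
\[
\beta(\kappa)=\sup\{b(y):0\le\kappa(y)\le\kappa\}.
\]
This function is non-decreasing and bounded by $\pi/2$.

\begin{lemme}\label{cross}
If $p$ is a large enough absolute constant, then for all $t\in[0,T]$,
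\[
\nabla v(t,\xi(t))=\frac{2\xi_1(t)}{\pi}\,\frac GT\,\mathsf D+\cO\Big(\frac1T\Big).
\]
\end{lemme}
\begin{proof}
\emph{Step 1: the sign pattern.} Suppose that $k(y)\in[N+1,2N-1]$, and that $d_H(t,y)$ and $d_V(t,y)$ both exceed $b(y)$. Then $d_H>2T$ on $[0,t]$ and $d_V>2T$ on $[t,T]$. So $\sin\vartheta$ keeps its sign on $[0,t]$, with $|\sin\vartheta(0,y)|\ge T$. Likewise $\cos\vartheta$ keeps its sign on $[t,T]$, with $|\cos\vartheta(T,y)|\ge T$. By \eqref{gn},
\begin{equation}\label{pattern}
g_n(x^n+y)=-\delta\,\sign\big(\sin2\vartheta(t,y)\big).
\end{equation}

\emph{Step 2: the strain.} Let $L=4C_0TN$, so that $1\le L\le N$ and $\delta L\le CG$. By \eqref{flow}, the depths of $y$ and of $Y(t,y)$ differ by at most $L$, as long as one of them lies in $[N/2,3N]$. Let $\kappa\in[0,G]$ and $k=N+\kappa/(\delta T)$. Let $\rho$ satisfy $\big||\ln\rho|-k\big|\le L$; if $\kappa=G$ we also allow $\rho=0$. We claim that
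\begin{equation}\label{strain}
S(t,\rho)=\frac{2\xi_1(t)}\pi\,\frac\kappa T\,\mathsf D+\cO\big(\mathcal R(\kappa)\big),\qquad\mathcal R(\kappa)=G+\frac1T\int_0^\kappa\beta .
\end{equation}
We write the integral defining $S$ in terms of the depth $k'$ and the angle $\vartheta$, for which the measure is $\dd k'\dd\vartheta$. The integrand vanishes unless $N-L\le k'\le2N+L$. The depths outside $I=[N+L+1,k-L-1]$ therefore contribute $\cO(\delta L)=\cO(G)$.

A point of depth $k'\in I$ comes from a point of depth between $N+1$ and $k'+L\le2N-1$. By \eqref{pattern}, the transported cross equals $-\delta\sign(\sin2\vartheta)$ at depth $k'$, except on a set of angles of measure at most $8\beta(\delta T(k'+L-N))$. Since
\[
-\int_0^{2\pi}\sign(\sin2\vartheta)\,\mathsf J(\vartheta)\,\dd\vartheta=4\mathsf D,\qquad\delta|I|=\frac\kappa T+\cO(G),
\]
integration over $k'\in I$ gives \eqref{strain}.

\emph{Step 3: the angles.} Let $\kappa=\kappa(y)$. By Lemma~\ref{local}(i) and \eqref{strain},
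\[
\partial_t\vartheta=-\frac{2\xi_1\kappa}{\pi T}\sin2\vartheta+\cO(\mathcal R(\kappa)),\qquad\text{with }\xi_1\ge\tfrac34 .
\]
Thus $\partial_td_H\le-c\kappa T^{-1}d_H+C\mathcal R(\kappa)$ while $d_H\le\pi/4$. The same inequality holds for $d_V$ backwards in time. We deduce that
\[
b(y)\le2T+C\,\mathcal R(\kappa)\min\Big(T,\frac T\kappa\Big)
\]
whenever the right-hand side is less than $\pi/4$. Otherwise $b(y)\le\pi/2$ is at most twice the right-hand side. In both cases,
\[
b(y)\le C_*\Big(TG+\frac1{1+\kappa}\int_0^\kappa\beta\Big),
\]
with $C_*$ absolute. The right-hand side is non-decreasing in $\kappa$ because $\beta$ is, so it also bounds $\beta(\kappa)$.

Hence $J(\kappa)=TG(1+\kappa)+\int_0^\kappa\beta$ satisfies $J'\le(C_*+1)J/(1+\kappa)$, and so
\[
\int_0^G\beta\le TG(1+G)^{C_*+1}.
\]
We fix $p=C_*+3$. For large $\Lambda$ we then have $\int_0^G\beta\le1$ and $\mathcal R(G)\le2/T$. We conclude by Lemma~\ref{local}(i) and by \eqref{strain} with $\kappa=G$ and $\rho=0$.
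\end{proof}

\begin{coro}\label{contract}
For $t\in[T_n/2,T_n]$ and $x\in B_n$, we have $|F_n(t,x)\mathbf e_n|\le2e^{-G_n/8}$.
\end{coro}
\begin{proof}
The vector $V(t)=F_n(t,x^n)\mathbf e_n$ solves $V'=\nabla v(t,\xi)V$ and is vertical at time $T$. By Lemma~\ref{cross}, and arguing backwards in time as in Step 3 above, its angle with the vertical axis is $\cO(1/G)$ on $[0,T]$. Since $2\xi_1/\pi>0.47$, we get $(\ln|V|)'\le-G/(4T)$ for large $\Lambda$. So $|V(t)|\le e^{-G/8}$ on $[T/2,T]$. The last claim of Lemma~\ref{source} completes the proof.
\end{proof}

\subsection{Estimates on the energy}

We first write the force in \eqref{forced} as a divergence. Let $W_n(t)=(F_nW_n^0)\circ\Phi_t^{-1}$. Since $\Phi_t$ preserves $m$, a change of variables in \eqref{swirl} shows that $r^{-1}\dv(rW_n)=\Gamma_n$, where the divergence is taken in the half-plane. We view $W_n$ as a field in $\R^3$, and we set
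\[
\Sigma_n=r^{-1}(e_\theta\otimes W_n+W_n\otimes e_\theta).
\]
The divergence of this tensor is purely azimuthal:
\[
\dv\Sigma_n=\big(r^{-2}\partial_r(rW_{n,r})+r^{-1}\partial_zW_{n,z}\big)e_\theta=r^{-1}\Gamma_ne_\theta .
\]
By Corollary~\ref{contract}, on $[T_n/2,T_n]$,
\begin{equation}\label{cost}
\|\Sigma_n\|_{L^\infty}\le Ca_n^2,\qquad\|\Sigma_n\|_{L^1}\le C\delta_na_n^4e^{-G_n/8}=CG_ne^{-G_n/8}\Delta_n .
\end{equation}
In view of \eqref{forced}, we obtain a relaxed solution $(u,M)$ by setting
\[
M=u\otimes u+\sum_n|\mu_n'|\,\big(\Sigma_n+|\Sigma_n|\Id\big).
\]
At each time, at most one term of the sum is non-zero.

We next compute the energy released. On each interval $[t',T_1]$ with $t'>0$, only finitely many $\Gamma_n$ are present, and $u$ is bounded in $H^1\cap L^\infty$. We may thus multiply \eqref{forced} by $u$. Since $u\in C([0,T_1];L^2)$, letting $t'\to0$ gives
\begin{equation}\label{release}
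E(u(0))-E(u(t))=\sum_n\int_0^t|\mu_n\mu_n'|\,\|r^{-1}\Gamma_n\|_{L^2(\R^3)}^2\,\dd s\ \ge\ c\sum_n(1-\mu_n(t))\Delta_n .
\end{equation}
Here we used that $\int\Gamma_n^2\,\dd m$ is constant in time, and that $1-\mu_n^2\ge1-\mu_n$.

Let $t\in[T_{n+1},T_n]$. Then $\mu_{n+1}(t)=0$, so the right-hand side of \eqref{release} is at least $cA_n(t)$, where
\[
A_n(t)=\Delta_{n+1}+(1-\mu_n(t))\Delta_n .
\]
By \eqref{mu}, $|\mu_n'|\Delta_n=\lambda_nA_n$ on $(T_n/2,T_n)$, and $\mu_n'=0$ before that. With \eqref{cost},
\[
\cE(t)-E(u(t))\le C\lambda_nG_ne^{-G_n/8}A_n(t).
\]
By \eqref{param} and \eqref{mu}, $\lambda_nG_n\le C2^pG_n^{2p+3}$. This is negligible compared with $e^{G_n/8}$, uniformly in $n$, when $\Lambda$ is large. We conclude that
\[
\cE(t)\le E(u(0))-\tfrac c2\,\Delta_{n+1}\qquad\text{for almost every }t\in[T_{n+1},T_n].
\]
Finally, \eqref{release} gives $E(u(T_1))\le E(u(0))-c\Delta_1$, and $c\Delta_1\ge\exp(-\Lambda^{p+3})$. This is point (iii), and Theorem~\ref{ignite} is proved.

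\section{End of the proof of Theorem~\ref{main}}\label{s5}

\emph{The data.} Let $Q_\eps=\max q^\eps$, which is of order $\eps^{-2}$ by \eqref{hyp}. For small $\eps$ we apply Theorem~\ref{ignite} with $q_b=q^\eps/Q_\eps$ and $\Lambda=|\ln\eps|^2$. We then rescale its solution to $(Q_\eps u(Q_\eps t),Q_\eps^2M(Q_\eps t))$, which is a relaxed solution on $[0,t_0]$ with $t_0=T_1/Q_\eps=\cO(\eps^2)$. We call $u_0^\eps$ its initial value. Then \eqref{close} holds, and $\curl u_0^\eps\to\delta_\cC$. The swirl is at most $Q_\eps e^{-\Lambda}$, which tends to zero.

The vorticity of $u_0^\eps$ is bounded, compactly supported and has zero mean. So $u_0^\eps$ is bounded, and $\nabla u_0^\eps\in L^1$ since it decays like $|\bx|^{-4}$. We also have
\begin{equation}\label{energy}
E_\eps:=E(u_0^\eps)=\tfrac12|\ln\eps|+\cO(1).
\end{equation}
Indeed, with $q_0=(1+\cO(|\ln\eps|^{-1}))q^\eps$ the perturbed scalar vorticity,
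\[
E_\eps=\pi\iint\mathcal G(x,y)\,q_0(x)\,q_0(y)\,\dd m(x)\,\dd m(y)+o(1).
\]
On the support of $q_0$ we have $\mathcal G=-\frac{1+\cO(\eps)}{2\pi}\ln|x-y|+\cO(1)$. The lower bound in \eqref{energy} comes from $|x-y|\le2\eps$. The upper bound comes from $q_0\le C\eps^{-2}$ by rearrangement, as in \cite[Section 4.1]{DLM}.

\medskip
\emph{(ii) implies (iii).} At time $t_0$ the swirl has vanished. By Theorem~\ref{ignite} and \eqref{equi}, the velocity at that time satisfies the assumptions of Proposition~\ref{steer}, with $E_\eps$ given by \eqref{energy}. Joining the two pieces, we obtain a relaxed solution $(v^\eps,M^\eps)$ on $[0,\infty)$ that starts from $u_0^\eps$ and satisfies \eqref{strict}. The time shift $t_0$ is negligible by \eqref{equi}, so $\curl v^\eps(\tau_\eps s)\to\bar\omega(s)$ uniformly on $[0,S]$. Proposition~\ref{real} then provides a bounded conservative weak solution $u^\eps$ with
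\[
\|u^\eps(t)-v^\eps(t)\|_{L^1(B(0,1/\eps))}\le\eps\qquad\text{for }t\in[0,\tau_\eps S].
\]
This proves (iii).

Assume moreover that the $\bar\omega(s)$ have uniformly bounded mass. Up to a swirl that tends to zero uniformly, $v^\eps(t)$ is then the Biot--Savart field of a vorticity bounded in $L^1$. The Biot--Savart operator maps weakly-$*$ convergent sequences of finite measures to sequences that converge in $L^1_{\rm loc}$. The last statement of the theorem follows.

\medskip
\emph{(i) implies (ii).} Let $M^\eps(s)=\tau_\eps(u^\eps\otimes u^\eps)(\tau_\eps s)$. The weak formulation of \eqref{E} reads
\[
\langle\curl u^\eps(\tau_\eps s),\psi\rangle=\langle\curl u_0^\eps,\psi\rangle+\int_0^s\!\!\int\nabla\curl\psi:M^\eps\,\dd\bx\,\dd s' .
\]
By admissibility and \eqref{energy}, $\int\tr M^\eps(s)\le2\tau_\eps E_\eps\to4\pi$. A subsequence of $M^\eps$ therefore converges weakly-$*$ in the dual of $L^1(0,S;C_0(\R^3))$, and its limit $\bar M$ satisfies (ii).

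Since (iii) obviously implies (i), the proof of Theorem~\ref{main} is complete. \qed

\begin{proof}[Proof of Corollary~\ref{cor}]
(i) Assume \eqref{limit}. We take $\psi=z\,(\bx_2,-\bx_1,0)$, for which $\curl\psi=(\bx_1,\bx_2,-2z)$. This choice is justified by truncation and dominated convergence, since $\bar M$ is finite. We find that $Z$ is Lipschitz and that
\[
-2\pi Z'=(\bar M_{11}+\bar M_{22}-2\bar M_{33})(\R^3)\in[-8\pi,4\pi].
\]

Conversely, let $-2\le Z'\le4$, and let $\Pi_s$ be the flat disc bounded by $\cC_s=\cC+Z(s)e_3$. With $\varphi=\curl\psi$, the formulas of Stokes and Green give
\[
\frac{\dd}{\dd s}\langle\delta_{\cC_s},\psi\rangle=Z'\int_{\Pi_s}\partial_3\varphi_3\,\dd\mathcal H^2=-Z'\int_{\cC_s}\nabla\varphi:e_\theta\otimes e_\theta\,\dd\mathcal H^1 .
\]
When $Z'\ge0$ we take $\bar M=Z'\,e_3\otimes e_3\,\mathcal H^2$ on $\Pi_s$, whose mass is $\pi Z'\le4\pi$. When $Z'<0$ we take $\bar M=|Z'|\,e_\theta\otimes e_\theta\,\mathcal H^1$ on $\cC_s$, whose mass is $2\pi|Z'|\le4\pi$.

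(ii) We have $\frac{\dd}{\dd s}\langle\delta_{\gamma(s)},\psi\rangle=\ell_s(\curl\psi)$, where
\[
\ell_s(\varphi)=\oint\varphi(\gamma)\cdot(\partial_s\gamma\times\partial_\sigma\gamma)\,\dd\sigma .
\]
The two conservation laws say that $\ell_s$ vanishes on infinitesimal rigid motions. Korn's inequality in $L^4$ and Morrey's inequality, on a ball containing the curves, give $|\ell_s(\varphi)|\le C\|\nabla\varphi+\nabla\varphi^T\|_{L^\infty}$. By the Hahn--Banach theorem in $L^1(0,1;C_0(\R^3))$, there are symmetric matrix measures $\Sigma(s)$, of uniformly bounded mass, with $\ell_s(\varphi)=\int\nabla\varphi:\dd\Sigma(s)$. Since $\curl\psi$ is divergence-free, the choice $\bar M(s)=\lambda(\Sigma+|\Sigma|\Id)(\lambda s)$ satisfies \eqref{limit}. Its trace has mass at most $4\pi$ when $\lambda$ is small.
\end{proof}

\appendix
\section{Appendix}

We prove Proposition~\ref{real}. Call a relaxed solution \emph{regular} on $(0,T]$ if $v$ and the traceless part of $M$ are smooth there, $M\in C((0,T];\cX)$, and $M-v\otimes v$ is positive definite everywhere. We use the following form of the subsolution criterion.

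\begin{theo}[De Lellis and Sz\'ekelyhidi]\label{thDLS}
Let $(v,M)$ be a relaxed solution on $[0,T]$ that is regular on $(0,T]$, with $\tr M\in C([0,T];L^1)$. Then there are weak solutions $u_j$ of \eqref{E} such that $u_j(0)=v(0)$, $u_j\to v$ in $C([0,T];L^2_w)$, and $|u_j(t)|^2=\tr M(t)$ almost everywhere in $\R^3$ for every $t\in(0,T)$.
\end{theo}

This is \cite[Proposition 3.3]{DLS}, in the numbering of the arXiv version, with $\Omega=\R^3$ and $\bar e=\frac12\tr M$; see also \cite[Section 3.1]{SW}. The convergence $u_j\to v$ holds because the solutions are obtained as a residual subset of a complete metric space containing $v$. The support condition in \cite{DLS} serves to confine the solutions to $\Omega$. It plays no role when $\Omega=\R^3$, as the proof only adds compactly supported perturbations.

\begin{proof}[Proof of Proposition~\ref{real}]
We write $E_0=E(u_0)$. It is enough to obtain the bound $C\eta$ for small $\eta$, with $C$ depending on $B$ and $E_0$.

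\emph{Step 1: smoothing.} Let $(\chi_j)$ be a smooth, locally finite partition of unity on $(0,T]$, whose supports are compact in $(0,\infty)$ and accumulate only at $0$. Let $\rho_j\ge0$ be a mollifier in space and time, of very small radius, whose spatial factor $\rho_j^{\bx}$ is radial. On the support of $\chi_j$, the pair $(v_j,M_j)=(v*\rho_j,M*\rho_j)$ is a smooth relaxed solution, by Jensen's inequality.

Let $A(t)=\int_0^tM$, which is continuous with values in $\cX$. Let $\psi_j$ be the compactly supported solution of $\Delta\psi_j=\rho_j^{\bx}-\delta_0$. Since $v=u_0-\PP\dv A$, we have
\[
v_j=v-\PP\dv B_j,\qquad B_j=A*\rho_j-A-(\nabla+\nabla^T)(u_0*\psi_j).
\]
As the radius tends to zero, $\psi_j\to0$ in $W^{1,1}$. Since $u_0\in L^\infty$ and $\nabla u_0\in L^1$, it follows that $B_j\to0$ in $\cX$, uniformly on the support of $\chi_j$.

The differences $B_j-B_k$ are smooth and $\sum\chi_j'=0$, so $\tilde B=\sum\chi_j'B_j$ is smooth. We set
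\[
\tilde v=\sum\chi_jv_j,\qquad\tilde M=\sum\chi_jM_j+\tilde B+\big(|\tilde B|+w(t)e^{-|\bx|^2}\big)\Id .
\]
Then $\partial_t\tilde v+\PP\dv\tilde M=0$. By \eqref{strict}, we can choose the radii, and then a continuous bounded function $w>0$, so that:
\begin{itemize}
\item $(\tilde v,\tilde M)$ is a regular relaxed solution, whose energy lies in $[E_0-\eta^2,E_0)$ on $(0,T]$;
\item $\|\tilde v(t)-v(t)\|_{L^2}$ is at most $\eta$, and tends to zero as $t\to0$.
\end{itemize}

\emph{Step 2: concentration of the stress.} Let $\tilde R=\tilde M-\tilde v\otimes\tilde v$. Choose $t_*>0$ such that $2E_0-\|\tilde v(t)\|_{L^2}^2\le\eta^2$ for $t\le t_*$. Let $\zeta$ be a smooth cut-off with values in $[0,1]$, compactly supported in $[t_*/2,T]\times\R^3$ and equal to $1$ on $[t_*,T]\times B$. Let $\varpi>0$ be a smooth $1$-periodic function of mean $1$, such that $\varpi\le\eta^2$ outside one interval of length $\eta^2$ in each period. We set
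\[
\Theta=\zeta\tilde R\,\big(\varpi(k\bx_1-lt)-1\big),\qquad v'=\tilde v-\PP\dv\int_0^t\Theta\,\dd t' .
\]
The scalar part of $\Theta$ does not contribute to $v'$, and its traceless part is smooth and compactly supported.

As $k\to\infty$, $\int\tr\Theta\,\dd\bx\to0$ uniformly in $t$ and $l$. For fixed $k$, as $l\to\infty$, $v'-\tilde v\to0$ in $C([0,T];H^2)$. Hence $B'=\tilde v\otimes\tilde v-v'\otimes v'$ tends to zero in $\cX$, uniformly in time. Both $\Theta$ and $B'$ vanish for $t\le t_*/2$. For large $k$, and then large $l$, there is therefore a continuous function $w'>0$ such that
\[
M'=\tilde M+\Theta+\big(|B'|+w'(t)e^{-|\bx|^2}\big)\Id
\]
has energy exactly $E_0$ on $(0,T]$. We may also assume that $\|v'-\tilde v\|_{L^2}\le\eta^2$. The pair $(v',M')$ is a regular relaxed solution, because
\[
R':=M'-v'\otimes v'=\big(1-\zeta+\zeta\,\varpi(k\bx_1-lt)\big)\tilde R+R'',\qquad\text{with }R''>0,\quad\int\tr R''\le C\eta^2 .
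\]
Moreover $\tr M'$ is bounded. It tends to $|u_0|^2$ in $L^1$ as $t\to0$, since $v'(t)\to u_0$ in $L^2$.

\emph{Step 3: convex integration.} We apply Theorem~\ref{thDLS} to $(v',M')$. The solutions $u_j$ are bounded and conservative on $[0,T)$. Being weakly continuous with constant norm, they are strongly continuous in $L^2$.

We set $K(t)=B$ for $t\le t_*$, and $K(t)=B\cap\{\varpi(k\bx_1-lt)\le\eta^2\}$ for $t>t_*$. In both cases $\int_{K(t)}\tr R'\le C\eta^2$, and $|B\setminus K(t)|\le C\eta^2$ if $k$ was chosen large. Since $|u_j|^2=|v'|^2+\tr R'$,
\[
\int_{K(t)}|u_j-v'|^2=\int_{K(t)}\tr R'-2\int_{K(t)}v'\cdot(u_j-v') .
\]
The functions $\mathbf 1_{K(t)}v'(t)$ form a relatively compact subset of $L^2$, so the last integral tends to zero uniformly in $t$. We apply the Cauchy--Schwarz inequality on $K(t)$ and on $B\setminus K(t)$. For large $j$ this gives $\|u_j(t)-v'(t)\|_{L^1(B)}\le C\eta$ for all $t\in[0,T)$, which ends the proof.
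\end{proof}

\end{document}
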